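# Sharp bounds for the longitudinal front-door model with confounded mediators and direct effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Front-door adjustment tolerates arbitrary unmeasured confounding of exposure and outcome, but it requires mediators that are unconfounded and that transmit the whole effect. We determine what can be learned when both requirements fail by a bounded amount. One persistent hidden variable may change the mediator density at every visit by a factor $\Lambda$, and exposure may change the outcome distribution directly by a factor $\Delta$. For non-atomic mediators and any number of visits, we derive the exact identified set of any collection of intervention-specific means. Its boundary is given by an unconstrained convex program whose loss is a longest path through a lattice of polynomial size. With one visit and no direct effect there is a closed form. For every observed law with outcome noise, we also determine the width of the identified interval up to constants that do not depend on the number of visits $T$. The effect of mediator confounding grows like $\sqrt T\log\Lambda$ under uniform overlap, and like $T\log\Lambda$ when exposure shifts every mediator by a fixed amount. Finally, we give one-step confidence limits that remain valid when the convex program is solved inaccurately.

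*Keywords:* front-door adjustment; longitudinal data; marginal sensitivity model; partial identification; sensitivity analysis

## 1 Introduction

Pearl (1995) showed that a causal effect can be identified in spite of unmeasured confounding if it passes entirely through a mediator that the confounder does not affect. Sjölander and Bellocco (2013) extended this front-door formula to time-varying exposures and mediators. Breum, Rytgaard, Martinussen and Gabriel (2025) constructed efficient, multiply robust estimators of the resulting functional.

The main objection to the method is that neither condition is likely to hold exactly (Imbens, 2020). Breum et al. study the effect of peanut consumption on allergy, with repeated antibody measurements as mediators. They note that household peanut exposure may affect both the antibodies and the outcome, and that the antibodies may miss part of the immune response. They leave sensitivity analysis for confounded mediators as an open problem. Until it is solved, a precise estimate of the front-door functional has no known relation to the causal effect in such a study.

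For a single visit, Glynn and Kashin (2018) give bias formulas for front-door adjustment. Ghassami et al. (2023) and Guo, Wen and Shpitser (2026) weaken its conditions with the help of proxy variables. Duarte (2026) indexes violations of general causal assumptions by the weight of a mixture component in which they may fail. In mediation analysis, Ding and VanderWeele (2016) and Ohnishi and Li (2026) allow mediator–outcome confounding but require an unconfounded exposure, while Frauen et al. (2023) bound the confounding of the exposure and exclude mediator–outcome confounding.

The closest methods concern the marginal sensitivity model of Tan (2006) and its density-ratio version (Jesson et al., 2022; Bonvini et al., 2022). Sharp bounds are known there for back-door adjustment at one visit (Dorn and Guo, 2023; Dorn, Guo and Kallus, 2025) and at several visits (Tan, 2025). The front-door problem differs in two ways. Confounding of the exposure is unrestricted. In addition, the hidden variable distorts each mediator twice, once in the observed data and once under the intervention, and these distortions are linked across visits. We know of no sharp bounds for this problem, even with one visit.

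We solve it for any number of visits, with both front-door conditions relaxed at once. Theorems 1 and 2 give the identified set and show that an arbitrary hidden variable can be replaced by a lattice walk. Theorem 3 shows that a single observable quantity determines the order of the worst-case bias. Theorem 4 gives confidence limits.

The proofs build on the elimination of randomization by Dvoretzky, Wald and Wolfowitz (1951), on rounding in the style of Beck and Fiala (1981), and on pathwise duality in stochastic control (Rogers, 2007; Brown, Smith and Sun, 2010). The square-root growth of the bias is related to composition in differential privacy (Kairouz, Oh and Viswanath, 2015; Dong, Roth and Su, 2022).

Section 2 defines the model and Section 3 characterizes the identified set. Section 4 studies its width, Section 5 treats estimation, and Section 6 concludes. Proofs are in the Supplementary Materials.

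## 2 Preliminaries

### 2.1 Set-up and notation

We observe $O=(W,A_0,M_0,\dots,A_T,M_T,Y)\sim P$. The covariates $W$ and mediators $M_t$ are Euclidean vectors, the exposures $A_t$ are binary, and $Y\in[0,1]$. Bars denote histories. Put
$$G_t=(W,\bar A_t,\bar M_{t-1})\quad(t\le T),\qquad G_{T+1}=(W,\bar A_T,\bar M_T).$$
Let $g_t(\cdot\mid G_t)$ be the conditional law of $M_t$, and let $Q_Y=\mathbb E(Y\mid G_{T+1})$. The following is assumed throughout.

**Assumption 1 (Positivity).** Both values of $A_t$ have positive probability given the observed past. There are probability measures $\mu_t$ such that a fixed version of $g_t$ has a strictly positive $\mu_t$-density at every history.

We call the mediators *non-atomic* if no $\mu_t$ has atoms. One continuous coordinate in each $M_t$ suffices.

Fix regimes $\bar a^1,\dots,\bar a^K\in\{0,1\}^{T+1}$, and write $\bar a^0=\bar A_T$ for the observed exposure path. For $k=0,\dots,K$ define
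$$g^k_t=g_t(\cdot\mid W,\bar a^k_t,\bar M_{t-1}),\qquad h^k_t=\frac{dg^k_t}{dg^0_t}(M_t),\qquad H^k_t=\prod_{s\le t}h^k_s .$$
By convention $\bar a^k_{T+1}=\bar a^k_T$ and $h^k_{T+1}=1$. The longitudinal front-door functional of regime $k$, in its weighted form, is $\psi^k_F=\mathbb E(H^k_TY)$.

### 2.2 Relaxing the front-door assumptions

A *causal model* consists of a hidden variable $U$ in a standard Borel space, a law for $(U,W)$, and Markov kernels
$$\tilde\pi_t(a_t\mid u,w,\bar a_{t-1},\bar m_{t-1}),\qquad \tilde g_t(dm_t\mid u,w,\bar a_t,\bar m_{t-1}),\qquad \tilde p(dy\mid u,w,\bar a_T,\bar m_T),$$
under which $O$ has law $P$. The mean $\Psi^k=\mathbb E\{Y(\bar a^k)\}$ is obtained by deleting the exposure kernels and inserting $\bar a^k$ in the others. The exposure kernels are unrestricted and may be deterministic.

**Assumption 2 (Bounded violations).** For given $\Lambda,\Delta\in[1,\infty)$ and all arguments:

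(i) $\tilde g_t(dm\mid u,w,\bar a_t,\bar m_{t-1})=\tilde\lambda_t(m\mid u,w,\bar a_t,\bar m_{t-1})\,g_t(dm\mid w,\bar a_t,\bar m_{t-1})$, where $\Lambda^{-1}\le\tilde\lambda_t\le\Lambda$;

(ii) $\tilde p(\cdot\mid u,w,\bar a_T,\bar m_T)\le\Delta\,\tilde p(\cdot\mid u,w,\bar a_T',\bar m_T)$.

Thus $\Lambda$ limits the confounding of each mediator and $\Delta$ limits the direct effect. The longitudinal front-door model is the case $\Lambda=\Delta=1$.

The *identified set* $\Theta\subset\mathbb R^K$ consists of the vectors $(\Psi^1,\dots,\Psi^K)$ produced by causal models that satisfy Assumption 2. For fixed $c\in\mathbb R^K$ put
$$\psi^+=\sup_{\Psi\in\Theta}\sum_kc_k\Psi^k,\qquad \psi^-=\inf_{\Psi\in\Theta}\sum_kc_k\Psi^k,\qquad\psi_F=\sum_kc_k\psi_F^k .$$
A single mean corresponds to $K=1$ and $c=1$. The average causal effect (ACE) corresponds to $\bar a^1=\bar1$, $\bar a^2=\bar0$ and $c=(1,-1)$. Lower bounds follow from upper bounds on replacing $c$ by $-c$.

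## 3 Representations of the identified set

### 3.1 A weighted representation

For $t\le T+1$, let $\mathcal C_t$ be the set of vectors $(\lambda^0,\dots,\lambda^K)$ such that $\lambda^k=\lambda^l$ whenever $\bar a^k_t=\bar a^l_t$, with entries in $[\Lambda^{-1},\Lambda]$ if $t\le T$ and in $[1,\Delta]$ if $t=T+1$. This is a cube determined by $G_t$. Its vertex set $\Omega_t$ has at most $2^{K+1}$ elements.

A *marking* is a joint law of $O\sim P$ and random vectors $\lambda_t\in\mathcal C_t$, $t=0,\dots,T+1$, such that, with $\mathcal F_t=\sigma(G_t,\lambda_0,\dots,\lambda_{t-1})$,
$$\mathbb E\{f(M_t)/\lambda^0_t\mid\mathcal F_t\}=\int f\,dg^0_t\qquad(t\le T,\ f\text{ bounded and measurable}),\tag{1}$$
$$\mathbb E(h^k_t\lambda^k_t/\lambda^0_t\mid\mathcal F_t)=1\qquad(t\le T+1,\ 1\le k\le K).\tag{2}$$
Put $R^k_t=\prod_{s\le t}\lambda^k_s/\lambda^0_s$ and $R_t=(R_t^1,\dots,R^K_t)$, with $R^k_{-1}=1$. The *value* of the marking is the vector with entries $\mathbb E(H^k_TR^k_{T+1}Y)$.

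**Theorem 1 (Identified set).** *Every point of $\Theta$ is the value of a marking with $\lambda_t\in\Omega_t$ for all $t$. If the mediators are non-atomic, the value of every marking belongs to $\Theta$.*

*Proof.* See Section S1.2. ∎

The converse is the harder half. A marking satisfies (1) and (2) on average over its marks, whereas the kernels of a causal model must integrate to one for each value of $U$.

The proof also shows that every $P$ satisfying Assumption 1 has a causal model with $\Lambda=\Delta=1$. Hence $\Theta$ always contains the front-door vector, and the data cannot reject any choice of the sensitivity parameters.

### 3.2 A longest-path representation

Let $\Omega(O)=\Omega_0\times\dots\times\Omega_{T+1}$. For a path $\omega\in\Omega(O)$, define $R_t$ as above with $\omega$ in place of $\lambda$. A *multiplier* $\eta$ is a collection of bounded measurable functions $f_t(G_t,M_t,r)$, $t\le T$, and $q^k_t(G_t,r)$, $t\le T+1$, where $r$ ranges over the finitely many values of $R_{t-1}$. Put $b_t(G_t,r)=\mathbb E\{f_t(G_t,M_t,r)\mid G_t\}$ and
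$$
\begin{aligned}
L_\eta(O,\omega)={}&Y\sum_{k=1}^Kc_kH^k_TR^k_{T+1}
-\sum_{t=0}^{T}\Big\{\frac{f_t(G_t,M_t,R_{t-1})}{\omega^0_t}-b_t(G_t,R_{t-1})\Big\}\\
&-\sum_{t=0}^{T+1}\sum_{k=1}^Kq^k_t(G_t,R_{t-1})\Big(h^k_t\frac{\omega^k_t}{\omega^0_t}-1\Big).
\end{aligned}\tag{3}
$$

**Theorem 2 (Sharp bounds).** *Let $J(\eta)=\mathbb E\{\max_{\omega\in\Omega(O)}L_\eta(O,\omega)\}$. Then $\psi^+\le J(\eta)$ for every multiplier $\eta$. If the mediators are non-atomic, then $\Theta$ is compact and convex and*
$$\psi^+=\inf_\eta J(\eta).\tag{4}$$
*In that case every point of $[\psi^-,\psi^+]$, including the endpoints, is attained by a causal model satisfying Assumption 2.*

*Proof.* See Section S1.3. ∎

The function $J$ is convex, and (4) involves no hidden variable and no constraint. Although $\Omega(O)$ has exponentially many elements, the maximum is easy to compute. For $t\le T$ each $R^k_t$ lies in $\{\Lambda^{2j}:|j|\le t+1\}$, and the terms of (3) with index $t$ depend on the path only through $(R_{t-1},\omega_t)$. Backward recursion therefore finds the maximum in $O(T^{K+1})$ operations for fixed $K$. This is $O(T^2)$ per subject for a mean and $O(T^3)$ for the ACE.

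Section S2 gives the exact identified set for finite-valued mediators.

### 3.3 A closed form for one visit

Let $\varphi(p)=\min\{\Lambda p,\ 1-(1-p)/\Lambda\}$. In Pearl's original setting, the sharp bound applies $\varphi$ once inside and once outside the front-door integral.

**Corollary 1.** *Let $T=0$ and $\Delta=1$, and let the mediator be non-atomic. The sharp upper bound on $\mathbb E\{Y(a)\}$ is*
$$\mathbb E\{1(A_0=a)Y\}+\mathbb E\Big[1(A_0\ne a)\int_0^1\varphi\Big(\int\varphi\{P(Y>y\mid W,A_0,M_0=m)\}\,g_0(dm\mid W,a)\Big)dy\Big].$$
*The sharp lower bound replaces $\varphi(p)$ by $1-\varphi(1-p)$. The sharp upper bound on the ACE is the upper bound for $a=1$ minus the lower bound for $a=0$, and symmetrically for the lower bound.*

*Proof.* See Section S1.4. ∎

### 3.4 An alternative interpretation of the bounds

Suppose that $\bar a^k$ is inserted only in the mediator kernels, while the exposures evolve naturally and continue to act on the outcome. The resulting mean is the interventionist estimand of Wen, Sarvet and Stensrud (2024), which Breum et al. extend to several visits and use to define an indirect effect.

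For non-atomic mediators, its identified set under Assumption 2(i) alone is the set $\Theta$ with $\Delta=1$. Indeed, Step 1 of Section S1.2 with $\lambda_{T+1}\equiv1$ writes this estimand as the value of a marking. Conversely, the two estimands coincide in every model with $\Delta=1$. Our bounds therefore also cover the indirect effect when the direct effect is unrestricted.

## 4 How violations accumulate over visits

Consider one regime $\bar a$, and let $\mathbb E_F(X)=\mathbb E(H^1_TX)$ denote expectation under the front-door law. Define
$$N=\sum_{t=0}^T1(\bar A_t\ne\bar a_t),\qquad d_t=\sup_B|g^1_t(B)-g^0_t(B)|,\qquad S=\sum_{t=0}^Td_t .$$
Here $N$ counts the visits from the first departure from the regime onward, and $S$ is the cumulative shift of the mediator laws. With $\varepsilon=\log\Lambda$ and $\delta=\log\Delta$, put
$$\mathcal I=\mathbb E_F\big[\min\{1,\ \varepsilon(\sqrt N+S)+\delta\,1(N>0)\}\big].$$

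**Theorem 3 (Order of the worst-case bias).** *For all $P,T,\Lambda,\Delta$,*
$$\max(\psi^+-\psi_F,\ \psi_F-\psi^-)\le14\,\mathcal I .$$
*If the mediators are non-atomic and $\operatorname{Var}(Y\mid G_{T+1})\ge v_Y$ almost surely, then*
$$\min(\psi^+-\psi_F,\ \psi_F-\psi^-)\ge\frac{v_Y}{26}\,\mathcal I .$$

*Proof.* See Section S1.5. ∎

The lower bound holds at each such $P$, and not only at a least favourable one. Some condition on the outcome is necessary, since a constant $Y$ gives an interval of length zero.

If $P(A_0\neq a_0)$ is bounded away from zero, and so is $d_t$ at every visit from departure onward, then $\mathcal I$ is of order $\min\{1,(T+1)\varepsilon+\delta\}$. If instead the front-door weights stay bounded as visits are added, the growth is much slower.

**Corollary 2 (Square-root law).** *Consider the ACE with non-atomic mediators and $\operatorname{Var}(Y\mid G_{T+1})\ge v_Y$. Suppose that $\mathbb E(H^k_T\log H^k_T)\le\Gamma$ for $k=1,2$, and put $r=\min\{1,\varepsilon\sqrt{T+1}+\delta\}$. Then both $\psi^+-\psi_F$ and $\psi_F-\psi^-$ lie between $v_Yr/26$ and $28(1+\sqrt\Gamma)\,r$.*

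*Proof.* See Section S1.5. ∎

For fixed $\Gamma$ and $v_Y>0$, the worst-case bias thus tends to zero if and only if $\sqrt{T+1}\log\Lambda+\log\Delta\to0$.

In a study with no observed associations, the bound can be computed exactly. Let $\Lambda>1$. Let $\rho$ equal $\Lambda^{-2}$ with probability $\Lambda/(1+\Lambda)$, equal $\Lambda^2$ with probability $1/\{\Lambda(1+\Lambda)\}$, and equal $1$ otherwise. Let $\Pi_n$ be a product of $n$ independent copies of $\rho$, and let $u_n(p)$ be the integral of its quantile function over $[1-p,1]$.

**Proposition 1.** *Suppose that $\Delta=1$, the mediators are non-atomic, no $g_t$ depends on exposure, and $Y$ is Bernoulli with mean $p\in(0,1)$ and independent of $G_{T+1}$. Then for a single mean $\psi^+=\mathbb E\{u_N(p)\}$. If $n\to\infty$ and $\varepsilon\sqrt n\to x\in(0,\infty)$, then $u_n(p)\to\Phi\{\Phi^{-1}(p)+2x\}$, where $\Phi$ is the standard normal distribution function.*

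*Proof.* See Section S1.6. ∎

For $p=0.1$, $\Lambda=1.05$ and $n=25$, the normal approximation gives $0.21$. Iterating the one-visit map $\varphi\circ\varphi$ over the same 25 visits gives $0.78$.

## 5 Estimation

Every multiplier gives a valid bound, so $\eta$ can be learned by any method. Dorn, Guo and Kallus (2025) and Ji, Lei and Spector (2023) use duality in the same way. Because the maximum in $J$ is not differentiable, we smooth it from above, as Levis et al. (2023) do for instrumental variable bounds, and then apply a one-step correction. In this section $T,K,c,\Lambda,\Delta$ are fixed.

### 5.1 Proposed estimator

All fitted functions come from an independent training sample, and expectations are conditional on that sample. Let $\hat\eta=(\hat f,\hat q)$ be a fitted multiplier, and let $b_t$ be the true conditional mean of $\hat f_t$. Expression (3) depends on $P$ only through the finite vector $Z$ of the numbers $h^k_t$ and $b_t(G_t,r)$, for $t\le T$ and $k\ge1$. Write it as $L(O,\omega;Z)$. For $\tau_n\in(0,1]$ put
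$$\ell(O;Z)=\tau_n\log\sum_{\omega\in\Omega(O)}\exp\{L(O,\omega;Z)/\tau_n\}.$$
The recursion of Section 3.2 also computes $\ell$ and its gradient.

Let $\hat Z$ be formed from fitted functions $\hat h^k_t(G_t,M_t)$ and $\hat b_t(G_t,r)$. The density ratios can be fitted by binary regressions, as in Breum et al. (2025). With derivatives evaluated at $\hat Z$, define
$$\alpha_t(G_t,r)=\mathbb E\Big\{\frac{\partial\ell}{\partial b_t(G_t,r)}\,\Big|\,G_t\Big\},\qquad
\beta^k_t(G_t,M_t)=\mathbb E\Big(\frac{\partial\ell}{\partial h^k_t}\,\Big|\,G_t,M_t\Big).$$
Given an estimate $\hat\beta^k_t$, also define
$$\kappa^k_t(G_t)=\int\hat\beta^k_t(G_t,m)\,g^k_t(dm),\qquad e_t(\bar a'_t)=P(\bar A_t=\bar a'_t\mid W,\bar M_{t-1}).$$
Each of these is a regression function. With $G_t'=(W,\bar a_t',\bar M_{t-1})$, set
$$
\begin{aligned}
D(O)={}&\ell(O;\hat Z)+\sum_{t,r}\hat\alpha_t(G_t,r)\{\hat f_t(G_t,M_t,r)-\hat b_t(G_t,r)\}
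+\sum_{t,k}\{\hat\kappa^k_t(G_t)-\hat h^k_t\hat\beta^k_t(G_t,M_t)\}\\
&+\sum_{t,k}\frac{1(\bar A_t=\bar a^k_t)}{\hat e_t(\bar a^k_t)}\sum_{\bar a'_t}\hat e_t(\bar a'_t)\{\hat\beta^k_t(G'_t,M_t)-\hat\kappa^k_t(G'_t)\}.
\end{aligned}\tag{5}
$$
Let $\hat\psi_n$ and $\hat\sigma_n^2$ be the sample mean and variance of $D$ over $n$ independent observations.

### 5.2 Large sample properties

Below, $\|\cdot\|$ is the $L^2(P)$ norm, summed over indices. The law $P$ may vary with $n$.

**Assumption 3.** There are $c_0>0$ and $B_n\ge1$ with $B_n=o(\sqrt n)$ such that:

(i) $e_t$ and $\hat e_t$ are probability vectors with entries at least $c_0$, and $h_t^k,\hat h_t^k\in[0,1/c_0]$;

(ii) $\hat\eta,\hat b,\hat\beta,\hat\kappa$ are bounded by $B_n$, $\hat\alpha\in[0,1]$, and $\operatorname{Var}(D)\ge c_0$;

(iii) $\mathrm{Rem}_n=o_P(n^{-1/2})$, where
$$\mathrm{Rem}_n=\frac{B_n^2}{\tau_n}\|\hat Z-Z\|^2+(\|\hat\alpha-\alpha\|+\|\hat\beta-\beta\|)\|\hat Z-Z\|+\|\hat e-e\|\,\|\hat\kappa-\kappa\|.$$

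For fixed $B_n$ and $\tau_n$, condition (iii) holds when the nuisance errors are $o_P(n^{-1/4})$. The multiplier need not converge.

**Theorem 4 (Confidence limits).** *Under Assumption 3, the limit $\hat\psi_n^{\,\mathrm{up}}=\hat\psi_n+z\hat\sigma_n/\sqrt n$ satisfies, for every fixed $z$,*
$$\liminf_n\Pr(\psi^+\le\hat\psi_n^{\,\mathrm{up}})\ge\Phi(z),\qquad \hat\psi_n^{\,\mathrm{up}}=J(\hat\eta)+O_P(\tau_n+B_n/\sqrt n).$$

*Proof.* See Section S1.7. ∎

Applying the theorem to $c$ and $-c$ with $z=1.96$ gives an interval that contains $[\psi^-,\psi^+]$ with asymptotic probability at least $0.95$. For non-atomic mediators, Theorem 2 shows that it converges to $[\psi^-,\psi^+]$ whenever $\tau_n\to0$ and the excess risks $J(\hat\eta)-\inf J$ of the two fitted multipliers tend to zero in probability.

## 6 Concluding remarks

We have characterized what the longitudinal front-door model identifies when its two conditions hold only approximately. Theorem 3 also has a consequence for study design. Measuring the mediators more often may make complete mediation more plausible, but it increases sensitivity to mediator confounding by at least the order of $\sqrt T$ at a fixed $\Lambda$. This happens even when exposure and mediators are unassociated in the data.

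Some questions remain. Theorem 4 establishes validity and gives conditions for convergence to the sharp bounds, but it does not establish efficiency, and we have not studied finite-sample performance. For mediators that are neither all non-atomic nor all finite-valued, the bounds are valid but we have not shown them to be sharp. The constants in Theorem 3 have not been optimized.

---

# Supplementary Materials

## S1 Proofs

### S1.1 A purification lemma

The following lemma replaces a randomized mark by a function of the mediator and a seed. It preserves the law of the mark on average over seeds, and it preserves finitely many integrals for almost every individual seed.

**Lemma S1.** *Let $\mu$ be a non-atomic probability measure on a Euclidean space, $E$ a finite set, and $x$ a parameter in a measurable space. Let $w(\cdot\mid m,x)$ be a jointly measurable probability vector on $E$. Let $F(m,v,x)\in\mathbb R^d$ be jointly measurable and $\mu$-integrable in $m$. Let $V=(\xi_1,\xi_2,\dots)$ be independent fair signs. There is a jointly measurable map $\sigma(m,x,V)$, taking values in the support of $w(\cdot\mid m,x)$, such that for each $x$:*

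*(a) for $\mu$-almost every $m$, $\sigma(m,x,V)$ has law $w(\cdot\mid m,x)$;*

*(b) almost surely, $\int F\{m,\sigma(m,x,V),x\}\,\mu(dm)=\int\sum_vw(v\mid m,x)F(m,v,x)\,\mu(dm)$.*

*Proof.* Order $E$ and suppress $x$. For each $n$, fix a partition into $2^n$ cells of $\mu$-measure $2^{-n}$. Starting from $w_0=w$, we construct probability vectors $w_n(m)$ that depend on $\xi_1,\dots,\xi_n$.

If $w_{n-1}(m)$ is a point mass, put $\zeta_n(m)=0\in\mathbb R^E$. Otherwise let $v,v'$ be the first two points of its support, and let $\zeta_n(m)$ be $1_v-1_{v'}$ times the smaller of their two weights. Let $z_i\in\mathbb R^d$ be the integral of $\sum_v\zeta_n(m)_vF(m,v)$ over cell $i$. Let $y$ be the lexicographically largest point of
$$\Big\{y\in[-1,1]^{2^n}:\ \sum_iy_iz_i=0\Big\}.$$
This point is a semialgebraic, hence Borel, function of $(z_i)$. It is a vertex, so $|y_i|<1$ for at most $d$ cells, which we call exceptional. On cell $i$ put $w_n=w_{n-1}+\xi_ny_i\zeta_n$.

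For each $m$, the sequence $w_n(m)$ is a martingale of probability vectors whose supports never grow. For every $V$, the integral $\int\sum_vw_n(m)_vF(m,v)\,\mu(dm)$ does not depend on $n$.

The exceptional cells at step $n$ have measure at most $d2^{-n}$. Hence, for almost every $(m,V)$, the point $m$ lies in an exceptional cell only finitely often. At any other step at which $w_{n-1}(m)$ is not a point mass, its support shrinks with conditional probability at least $1/2$. The expected number of such steps is therefore at most $2|E|$.

It follows that, for almost every $(m,V)$, $w_n(m)$ is eventually a fixed point mass. Let $\sigma$ be its location, and on the remaining null set let $\sigma$ be the first point of the support of $w$. Bounded convergence of the martingale gives (a), and dominated convergence gives (b). Every step is jointly measurable in $(m,x,V)$. ∎

### S1.2 Proof of Theorem 1

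Put $X_t=(G_t,R_{t-1})$. Let $\mathcal Q$ be the set of laws of $(O,\omega)$, with $O\sim P$ and $\omega\in\Omega(O)$, that satisfy (1) and (2) with $\mathcal F_t$ replaced by the smaller field $\sigma(X_t)$. A marking with vertex marks belongs to $\mathcal Q$.

*Step 1: a causal model gives a marking.* For $t\le T$ put $\lambda^k_t=\tilde\lambda_t(M_t\mid U,W,\bar a^k_t,\bar M_{t-1})$. Let $p_{\bar a}$ be a jointly measurable density of $\tilde p(\cdot\mid U,W,\bar a,\bar M_T)$ with respect to the sum of these kernels over $\bar a$. Put
$$\lambda^k_{T+1}=p_{\bar a^k}(Y)\big/\min_{\bar a}p_{\bar a}(Y).$$
Assumption 2 gives $\lambda_t\in\mathcal C_t$ almost surely.

The pair $(U,G_t)$ determines the earlier marks. Given this pair, $M_t$ has law $\tilde\lambda_t(m\mid U,G_t)g^0_t(dm)$, which gives (1). Equation (2) holds because the kernels at $\bar a^k$ integrate to one.

Let $P^k$ be the law of $(U,O)$ in which the exposures follow their own kernels, while the mediator and outcome kernels are evaluated at $\bar a^k$. Its density with respect to the observational law of $(U,O)$ is $H^k_TR^k_{T+1}$. Summing the exposures out of $P^k$ leaves the law under the intervention. Thus
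$$\Psi^k=\mathbb E(H^k_TR^k_{T+1}Y).\tag{S1}$$

*Step 2: marks can be moved to vertices.* Take any marking. Multilinear interpolation on the cube writes $\lambda_t=\sum_{v\in\Omega_t}w_t(v)v$, with probability weights determined by $(G_t,\lambda_t)$. Given $(O,\lambda)$, draw $\omega_0,\dots,\omega_{T+1}$ independently, with $\Pr(\omega_t=v\mid O,\lambda)=w_t(v)v^0/\lambda^0_t$. Then
$$\mathbb E(1/\omega^0_t\mid O,\lambda)=1/\lambda^0_t,\qquad\mathbb E(\omega^k_t/\omega^0_t\mid O,\lambda)=\lambda^k_t/\lambda^0_t .$$
By conditional independence, the value is unchanged.

The draws before time $t$ use only $\mathcal F_t$-measurable variables and independent randomness. So (1) and (2) hold for $\omega_t$ given $\mathcal F_t$ and these draws, and hence given $(G_t,\omega_0,\dots,\omega_{t-1})$. Therefore $\omega$ is a marking. Together with Step 1, this proves the first assertion.

*Step 3: each $\mathbb Q\in\mathcal Q$ gives a causal model with the same value.* Assume that the mediators are non-atomic. For $t\le T$, (1) says that the conditional law of $(M_t,\omega_t)$ given $X_t=x$ has the form
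$$\mathbb Q(dm,v\mid x)=w_t(v\mid m,x)\,v^0\,g^0_t(dm),\tag{S2}$$
where $w_t(\cdot\mid m,x)$ is a probability vector on $\Omega_t$. The total mass of (S2), together with (2), gives for almost every $x$
$$\int\sum_vw_t(v\mid m,x)\,v^k\,g^k_t(dm)=1\qquad(k=0,\dots,K).$$
Apply Lemma S1 with $\mu=\mu_t$ and $F=(v^k\,dg^k_t/d\mu_t)_{k=0}^K$. This yields maps $\sigma_t$ such that, for almost every $x$ and almost every seed $V_t$,
$$\int\sigma^k_t(m,x,V_t)\,g^k_t(dm)=1\qquad(k=0,\dots,K).\tag{S3}$$

Let $U=(U_0,V_0,\dots,U_T,V_T)$ have independent coordinates and be independent of $W$, with each $U_t$ uniform on $[0,1]$. For any $(U,W,\bar m_T)$, define exposures $a^0_t$ and states $r_t$ recursively, starting from $r_{-1}=(1,\dots,1)$:

- Use $U_t$ to draw $a^0_t$ from the $\mathbb Q$-law of $A_t$ given $(W,\bar A_{t-1},\bar M_{t-1},R_{t-1})=(W,\bar a^0_{t-1},\bar m_{t-1},r_{t-1})$.
- Put $x_t=(W,\bar a^0_t,\bar m_{t-1},r_{t-1})$ and $v_t=\sigma_t(m_t,x_t,V_t)$.
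- Put $r^k_t=r^k_{t-1}v^k_t/v^0_t$.

Finally put $x_{T+1}=(W,\bar a_T^0,\bar m_T,r_T)$. Each $x_t$ is a function of $(U,W,\bar m_{t-1})$ alone. Define the kernels as follows.

- The exposure $A_t$ equals $a^0_t$.
- At exposure history $\bar a^k_t$, $k=0,\dots,K$, the mediator kernel is $\sigma^k_t(m,x_t,V_t)\,g^k_t(dm)$. At other histories, and whenever (S3) fails, it is $g_t$.
- At exposure history $\bar a^k$, the outcome kernel is $\sum_v(v^k/v^0)\,\mathbb Q(Y\in dy,\omega_{T+1}=v\mid X_{T+1}=x_{T+1})$. At other histories, and whenever one of these measures does not have mass one, use the kernel with $k=0$.

These kernels are well defined, because vertices have equal coordinates at equal histories. Assumption 2(i) holds by construction. Assumption 2(ii) holds because $v^k\le\Delta v^l$ on $\Omega_{T+1}$.

We claim that in this model $x_t$ has the $\mathbb Q$-law of $X_t$ and is independent of $V_t$ and of the later coordinates of $U$. This is clear for $t=0$. If it holds at $t$, then (S3) holds almost surely. Averaging the mediator kernel over $V_t$ and using Lemma S1(a) shows that $(M_t,v_t)$ has conditional law (S2) given $x_t$. The next exposure, if there is one, is drawn from its $\mathbb Q$-conditional law with fresh randomness. So the claim holds at $t+1$.

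By (2) at $T+1$, the outcome measures almost surely have mass one. The one with $k=0$ is the $\mathbb Q$-law of $Y$ given $X_{T+1}$, so $O\sim P$. Applying (S1) to this model gives
$$\Psi^k=\mathbb E_{\mathbb Q}\big\{H^k_TR^k_T\,\mathbb E_{\mathbb Q}(Y\omega^k_{T+1}/\omega^0_{T+1}\mid X_{T+1})\big\}=\mathbb E_{\mathbb Q}(H^k_TR^k_{T+1}Y).$$
Steps 2 and 3 prove the second assertion. ∎

When $\Lambda=\Delta=1$ the maps $\sigma_t$ are constant, and Step 3 does not need non-atomicity. This proves the remark following Theorem 1.

### S1.3 Proof of Theorem 2

Let $\mathcal K$ be the set of conditional laws of $\omega$ given $O$ that are supported on $\Omega(O)$. It is a convex, weak\* compact subset of a finite product of copies of $L^\infty(P)$.

An element $\mathbb Q$ of $\mathcal K$ belongs to $\mathcal Q$ if and only if the penalty terms in (3) have mean zero for every $\eta$. These terms are linear in $\eta$. Hence
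$$\inf_\eta\mathbb E_{\mathbb Q}L_\eta=\begin{cases}\sum_kc_k\mathbb E_{\mathbb Q}(H^k_TR^k_{T+1}Y),&\mathbb Q\in\mathcal Q,\\-\infty,&\mathbb Q\notin\mathcal Q.\end{cases}$$
Since $\mathbb E_{\mathbb Q}L_\eta\le J(\eta)$, Steps 1 and 2 above give $\psi^+\le J(\eta)$.

Each $L_\eta(\cdot,\omega)$ is integrable, because $\mathbb Eh^k_t=\mathbb EH^k_T=1$. Thus $\mathbb E_{\mathbb Q}L_\eta$ is affine and weak\* continuous in $\mathbb Q$, and affine and continuous in $\eta$ for the supremum norm. In particular $\mathcal Q$ is convex and compact, and so is its set of values. For non-atomic mediators that set is $\Theta$, by Section S1.2.

Sion's (1958) theorem allows the exchange of supremum and infimum for a separately continuous concave–convex function on two convex sets, one of which is compact. It gives
$$\psi^+=\max_{\mathbb Q\in\mathcal K}\inf_\eta\mathbb E_{\mathbb Q}L_\eta=\inf_\eta\max_{\mathbb Q\in\mathcal K}\mathbb E_{\mathbb Q}L_\eta=\inf_\eta J(\eta).\qquad∎$$

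### S1.4 Proof of Corollary 1

If $X\in[\Lambda^{-1},\Lambda]$ has mean one, then $\mathbb E\{X1(Y>y)\}\le\varphi\{\Pr(Y>y)\}$. Equality holds for all $y$ when $X=\Lambda$ on the upper fraction $1/(1+\Lambda)$ of the distribution of $Y$, with ties broken at random, and $X=\Lambda^{-1}$ elsewhere.

Take a marking and condition on $(W,A_0)$. If $A_0=a$, the weight $H^1_0R^1_1$ equals one. Suppose that $A_0\ne a$. Then (1) is equivalent to $\mathbb E(1/\lambda^0_0\mid W,A_0,M_0)=1$. Let $\nu$ be the law obtained by reweighting with $h^1_0/\lambda^0_0$. The inequality above, applied given $M_0$, yields
$$\nu(Y>y)\le\int\varphi\{P(Y>y\mid W,A_0,M_0=m)\}\,g_0(dm\mid W,a).$$
Condition (2) says that $\mathbb E_\nu\lambda^1_0=1$, so $\mathbb E_\nu\{\lambda^1_01(Y>y)\}\le\varphi\{\nu(Y>y)\}$.

Both inequalities become equalities for every $y$ if we first choose $1/\lambda^0_0$ extremally given $M_0$, and then choose $\lambda^1_0$ extremally under $\nu$. Integration over $y$ and Theorem 1 give the upper bound. The lower bound follows by considering $1-Y$.

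For the ACE, the marks affect $\mathbb E\{Y(1)\}$ only on $\{A_0=0\}$ and $\mathbb E\{Y(0)\}$ only on $\{A_0=1\}$. They can be chosen separately on these two events. ∎

### S1.5 Proofs of Theorem 3 and Corollary 2

Replacing $Y$ by $1-Y$ exchanges the two endpoints, so we study $\psi^+-\psi_F$. We drop the superscript $1$ from $h$, $H$ and $R$. The front-door law and $P$ agree up to the first departure from $\bar a$, so $N$ has the same distribution under both.

**Upper bound.** Take a causal model, and let $P^1$ be as in Step 1 of Section S1.2. Let $P'$ be the law of $(U,O)$ with the observational exposure and outcome kernels, but with mediator kernels
$$z_t^{-1}\tilde\lambda_t(m\mid U,G_t)\,g^1_t(dm),\qquad z_t=\int\tilde\lambda_t(m\mid U,G_t)\,g^1_t(dm).$$
Write $\mathbb E'$ for its expectation, and put $z_{0:t}=\prod_{s\le t}z_s$. Its likelihood ratio through $M_t$, relative to the observational law, is $H_t/z_{0:t}$. Consequently, for bounded $f$,
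$$\mathbb E'(z_{0:T}Y)=\psi_F,\qquad\mathbb E'\{z_{0:t-1}f(G_t)\}=\mathbb E_Ff(G_t).\tag{S4}$$

We first compare $P^1$ with $P'$. They agree with the observational law up to the first departure, whose time determines $N$. Afterwards they differ in $N$ mediator kernels, each with log density ratio in an interval of length $4\varepsilon$. They also differ in the outcome kernel, with log density ratio in an interval of length $2\delta$.

By Hoeffding's lemma, a log density ratio confined to an interval of length $x$ gives Kullback–Leibler divergence at most $x^2/8$. Given $U$ and the history at departure, the divergence is therefore at most $2N\varepsilon^2+\delta^2/2$. Pinsker's inequality gives
$$\Psi-\mathbb E'Y\le\mathbb E\min\{1,\varepsilon\sqrt N+\delta1(N>0)\}\le\mathcal I.\tag{S5}$$

We next compare $\mathbb E'Y$ with $\psi_F$. Since $\tilde\lambda_t(\cdot\mid U,G_t)$ integrates to one under $g^0_t$, we have $1-z_t\le(\Lambda-\Lambda^{-1})d_t$. Also $z_t\ge\Lambda^{-1}$. Hence $-\log z_t\le(1-z_t)/z_t\le\theta d_t$, where $\theta=\Lambda^2-1$.

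With $S_t=\sum_{s\le t}d_s$, this gives $z_{0:t}\ge e^{-\theta S_t}$. Using $1-x^2\le2(1-x)$, we obtain
$$(1-z_{0:T})_+\le1-e^{-2\theta S}=\sum_te^{-2\theta S_{t-1}}(1-e^{-2\theta d_t})\le2\sum_tz_{0:t-1}\,e^{-\theta S_{t-1}}(1-e^{-\theta d_t}).$$
Both $S_{t-1}$ and $d_t$ are functions of $G_t$. By (S4) and telescoping,
$$\mathbb E'Y-\psi_F\le\mathbb E'(1-z_{0:T})_+\le2\,\mathbb E_F(1-e^{-\theta S}).\tag{S6}$$

If $\varepsilon\le1$, then $\theta\le(e^2-1)\varepsilon\le6.5\varepsilon$, so (S6) is at most $13\mathcal I$. If $\varepsilon>1$, then $\mathcal I=P(N>0)$, and (S6) is at most $2\mathcal I$ because $S=0$ when $N=0$. Adding (S5) proves the upper bound.

**Lower bound.** By Theorem 1 it suffices to construct markings. Write $G=G_{T+1}$ and $\gamma=1-\Lambda^{-1}$, and note that $[1-\gamma,1+\gamma]\subset[\Lambda^{-1},\Lambda]$. We may assume that $v_Y>0$, and we put $x=(\psi^+-\psi_F)/v_Y\ge0$.

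*Coupling the outcome to the marks.* Suppose that marks $\lambda_0,\dots,\lambda_T$ are defined jointly with $G$, satisfy (1) and (2), and have $\mathbb E(R_T\mid G)=1$. Put $X=1(R_T>1)$ and $\lambda_{T+1}\equiv1$. Given $G$ and the marks, draw $Y$ from
$$\big[1+(y-Q_Y)\{X-\mathbb E(X\mid G)\}\big]\,P(dy\mid G).$$
This is a probability measure, and its average over the marks is $P(dy\mid G)$. We thus obtain a marking, for which
$$\mathbb E(R_TY\mid G)=Q_Y+\operatorname{Var}(Y\mid G)\,\mathbb E\{(R_T-1)_+\mid G\}.$$
Therefore
$$x\ge\mathbb E_F\big[\mathbb E\{(R_T-1)_+\mid G\}\big].\tag{S7}$$

*(a) The term $\sqrt N$.* Assume that $\gamma>0$, since otherwise (S8) and (S9) below are trivial. Take $\lambda^0_t=1$ and $\lambda^1_t=1+\gamma\xi_t1(\bar A_t\ne\bar a_t)$, with independent fair signs $\xi_t$ that are independent of $G$. These marks meet the requirements for (S7).

Condition on $G$ with $N\ge1$, and select $j=\min(N,\lfloor\gamma^{-2}\rfloor)$ of the active signs. Over these, put $X_1=\prod(1+\gamma\xi_t)-1$ and $X_2=j^{-1/2}\sum\xi_t$. Then
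$$\mathbb EX_1X_2=\gamma\sqrt j,\qquad\mathbb EX_1^2=(1+\gamma^2)^j-1\le2j\gamma^2,\qquad\mathbb EX_2^4\le3.$$
Hölder's inequality gives $(\mathbb EX_1X_2)^2\le\mathbb E|X_1|\,(\mathbb EX_1^2)^{1/2}(\mathbb EX_2^4)^{1/2}$. As $\lfloor\gamma^{-2}\rfloor\ge\gamma^{-2}/2$, it follows that
$$\mathbb E|X_1|\ge\gamma\sqrt{j/6}\ge\min(1,\gamma\sqrt N)/\sqrt{12}.$$
By Jensen's inequality, $\mathbb E(R_T-1)_+=\frac12\mathbb E|R_T-1|\ge\frac12\mathbb E|X_1|$. So (S7) gives
$$\mathbb E_F\min(1,\gamma\sqrt N)\le7x.\tag{S8}$$

*(b) The term $S$.* Put $s_t=1(h_t>1)-P(h_t>1\mid G_t)$. Given $G_t$, it has mean zero under $P$ and mean $d_t$ under the front-door law. Define $p_{-1}=1/2$ and
$$p_t=p_{t-1}+\tfrac\gamma4\,1\big(|p_{t-1}-\tfrac12|<\tfrac14\big)\,s_t .$$
This is a $P$-martingale in $(0,1)$. Draw $V\in\{0,1\}$ with $\Pr(V=1\mid G)=p_T$. Set $\lambda^1_t=1$, and
$$\lambda^0_t=\begin{cases}p_t/p_{t-1},&V=1,\\(1-p_t)/(1-p_{t-1}),&V=0.\end{cases}$$
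These marks lie in $[1-\gamma,1+\gamma]$ and equal one before departure.

We have $\Pr(V=1\mid G_t)=p_{t-1}$ and $\Pr(V=1\mid G_t,M_t)=p_t$. By Bayes' rule, $M_t$ has density $\lambda^0_t$ relative to $g^0_t$ given $(G_t,V)$. Since $(G_t,V)$ determines the earlier marks, (1) and (2) hold.

Moreover, $R_T$ equals $1/(2p_T)$ if $V=1$ and $1/\{2(1-p_T)\}$ if $V=0$. Hence $\mathbb E(R_T\mid G)=1$ and $\mathbb E\{(R_T-1)_+\mid G\}=|p_T-\frac12|$. By (S7), $\mathbb E_F|p_T-\frac12|\le x$.

Let $B$ be the event $|p_T-\frac12|\ge\frac14$. Its front-door probability is at most $4x$. Outside $B$ the indicator in the recursion always equals one, so
$$\tfrac\gamma4\,\mathbb E_F(S1_{B^c})\le\tfrac\gamma4\,\mathbb E_F\sum_t1\big(|p_{t-1}-\tfrac12|<\tfrac14\big)d_t=\mathbb E_F\big(p_T-\tfrac12\big)\le x .$$
Therefore
$$\mathbb E_F\min(1,\gamma S)\le8x.\tag{S9}$$

*(c) The direct effect.* Take $\lambda_t\equiv1$ for $t\le T$. Put $\chi=1+(1-\Delta^{-1})1(N>0)(Y-Q_Y)$, which lies in $[\Delta^{-1},\Delta]$, and set $(\lambda^0_{T+1},\lambda^1_{T+1})=(1,\chi)/\min(1,\chi)$. This is a marking with $R_{T+1}=\chi$. Its value gives
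$$(1-\Delta^{-1})P(N>0)\le x.\tag{S10}$$

We have $\min(1,u)\le1.6(1-e^{-u})$ for $u\ge0$. If $\varepsilon\le1$, (S8)–(S10) give $\mathcal I\le1.6(7+8+1)x\le26x$. If $\varepsilon>1$, (S8) alone gives $\mathcal I=P(N>0)\le1.6\cdot7x$. This proves Theorem 3. ∎

**Proof of Corollary 2.** For either regime, Pinsker's inequality and the chain rule give $\mathbb E_F\sum_td_t^2\le\Gamma/2$. Hence $\mathbb E_FS\le\sqrt{(T+1)\Gamma}$, and by concavity $\mathcal I\le(1+\sqrt\Gamma)r$. Adding the two upper bounds of Theorem 3 gives the stated upper bound.

For the lower bound, one of the regimes, say $k$, has $P(N=T+1)\ge1/2$. Apply constructions (a) and (c) to that regime, with $Y$ or $1-Y$ according to the required direction. Set the mark of the other regime equal to $\lambda^0_t$. This is allowed because the two regimes differ at $t=0$, and it leaves the other mean at its front-door value. If $v_Yx$ is the distance from $\psi_F$ to the endpoint in question, (S8) and (S10) give $r\le1.6(14+2)x\le26x$. ∎

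### S1.6 Proof of Proposition 1

By Theorem 1, consider a marking with vertex marks. Here $h^1_t=1$. From departure onward, given $\mathcal F_t$, the ratio $\omega^1_t/\omega^0_t$ has mean one and takes values in $\{\Lambda^{-2},1,\Lambda^2\}$. By (1) with $f=1$, $\Pr(\omega^0_t=\Lambda\mid\mathcal F_t)=\Lambda/(1+\Lambda)$. This bounds the probability that the ratio equals $\Lambda^{-2}$.

The conditional law of the ratio is therefore a mixture of the law of $\rho$ and the point mass at one. It gives every convex function a mean no larger than $\rho$ does. Backward induction shows that $\mathbb E\{(R_T-q)_+\mid N=n\}\le\mathbb E(\Pi_n-q)_+$ for every $q$. Thus
$$\mathbb E(R_TY\mid N=n)\le\min_q\{qp+\mathbb E(\Pi_n-q)_+\}=u_n(p).$$

To attain this bound, use marks equal to one before departure. From then on, draw independent copies of $\rho$, independently of $G_{T+1}$. Set $(\lambda^0_t,\lambda^1_t)$ equal to $(\Lambda,\Lambda^{-1})$, $(\Lambda^{-1},\Lambda)$ or $(\Lambda^{-1},\Lambda^{-1})$ according as the copy is $\Lambda^{-2}$, $\Lambda^2$ or $1$. Then $\mathbb E(1/\lambda^0_t)=\mathbb E\rho=1$, so (1) and (2) hold. Given $G_{T+1}$, put $Y=1$ on the upper fraction $p$ of the distribution of $R_T$, breaking ties at random.

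For the limit, $\log\rho$ is bounded by $2\varepsilon$, with mean $-2\varepsilon^2+O(\varepsilon^3)$ and variance $4\varepsilon^2+O(\varepsilon^3)$. Hence $\log\Pi_n$ converges in law to a normal variable with mean $-2x^2$ and variance $4x^2$. Since $\mathbb E\Pi_n=1$, the number $1-u_n(p)$ is the integral of the quantile function over $[0,1-p]$, where that function is at most $1/p$. Bounded convergence and the lognormal integral give the result. ∎

### S1.7 Proof of Theorem 4

Condition on the training sample, and let $C$ denote constants that depend only on $T,K,c,\Lambda,\Delta,c_0$. Put $\psi_n=\mathbb E\ell(O;Z)$. There are at most $2^{(K+1)(T+2)}$ paths, so Theorem 2 gives
$$\psi^+\le J(\hat\eta)\le\psi_n\le J(\hat\eta)+\tau_n(K+1)(T+2)\log2.\tag{S11}$$

On the segment from $\hat Z$ to $Z$, the gradient of $L$ is bounded by $CB_n$ and its Hessian by $C$. The Hessian of $\ell$ is an average of the Hessians of $L$ plus $\tau_n^{-1}$ times a covariance of their gradients. It is therefore bounded by $CB_n^2/\tau_n$. Taylor expansion at $\hat Z$ and iterated expectations give
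$$\psi_n=\mathbb E\ell(O;\hat Z)+\sum_{t,r}\mathbb E\{\alpha_t(b_t-\hat b_t)\}+\sum_{t,k}\mathbb E\{\beta^k_t(h^k_t-\hat h^k_t)\}+O\big(B_n^2\|\hat Z-Z\|^2/\tau_n\big).$$

By definition, $\mathbb E(h^k_t\hat\beta^k_t)=\mathbb E\kappa^k_t$. Also $M_t$ has law $g^k_t$ given $(W,\bar M_{t-1})$ and $\bar A_t=\bar a^k_t$. Taking expectations in (5) therefore gives
$$
\begin{aligned}
\mathbb ED={}&\mathbb E\ell(O;\hat Z)+\sum_{t,r}\mathbb E\{\hat\alpha_t(b_t-\hat b_t)\}+\sum_{t,k}\mathbb E\{\hat\beta^k_t(h^k_t-\hat h^k_t)\}\\
&+\sum_{t,k}\mathbb E\sum_{\bar a'_t}\Big\{\frac{e_t(\bar a^k_t)}{\hat e_t(\bar a^k_t)}\hat e_t(\bar a'_t)-e_t(\bar a'_t)\Big\}\{\kappa^k_t(G'_t)-\hat\kappa^k_t(G'_t)\}.
\end{aligned}
$$
Subtracting the two displays, and using the Cauchy–Schwarz inequality and Assumption 3(i), we obtain $|\mathbb ED-\psi_n|\le C\,\mathrm{Rem}_n$.

The observations of $D$ are conditionally independent and identically distributed. They are bounded by $CB_n$ and have variance $\sigma_n^2\ge c_0$. The Berry–Esseen error for their standardized mean is thus at most $CB_n/\sqrt n\to0$, and Chebyshev's inequality gives $\hat\sigma_n/\sigma_n\to1$ in probability. By Assumption 3(iii), $\sqrt n(\hat\psi_n-\psi_n)/\hat\sigma_n$ is asymptotically standard normal. Both assertions now follow from (S11) and $\hat\sigma_n\le CB_n$. ∎

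## S2 Finite-valued mediators

Suppose that every $M_t$ takes finitely many values. Lemma S1 no longer applies, and a mark must specify the distortion at all mediator values at once. Let $\mathcal V_t$ be the vertex set of the polytope of arrays $v=\{v^k(m)\}$ such that
$$v(m)\in\mathcal C_t\ \text{ for all }m,\qquad\sum_mv^k(m)g^k_t(m)=1\ \text{ for }k=0,\dots,K.$$

**Proposition S1.** *For finite-valued mediators, $\Theta$ is the set of vectors with entries*
$$\mathbb E\Big\{H^k_TY\,\frac{\omega^k_{T+1}}{\omega^0_{T+1}}\prod_{t=0}^T\frac{v^k_t(M_t)}{v^0_t(M_t)}\Big\},$$
*taken over joint laws of $O\sim P$, $v_t\in\mathcal V_t$ and $\omega_{T+1}\in\Omega_{T+1}$ such that*
$$\Pr(M_t=m\mid G_t,\bar v_t)=v^0_t(m)g^0_t(m),\qquad\mathbb E(\omega^k_{T+1}/\omega^0_{T+1}\mid G_{T+1},\bar v_T)=1.$$
*If $W$ and $Y$ are also finite-valued, each of $\psi^-$ and $\psi^+$ is the value of a finite linear program.*

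*Proof.* In a causal model, the array $\tilde\lambda_t(m\mid U,W,\bar a^k_t,\bar M_{t-1})$ is a function of $(U,G_t)$ and lies in the polytope. Write it as $\sum_vw_t(v)v$. The lexicographically largest probability weights are a measurable choice. Given $(U,O)$, draw the $v_t$ independently with probabilities $w_t(v)v^0(M_t)/\lambda^0_t$, and draw $\omega_{T+1}$ as in Step 2 of Section S1.2.

As in that step, the value and the outcome constraint are preserved. Given $(U,G_t,\bar v_{t-1})$, the pair $(v_t,M_t)$ has law $w_t(v)v^0(m)g^0_t(m)$. This gives the mediator constraint.

Conversely, repeat Step 3 of Section S1.2 with the state $R_{t-1}$ replaced by $\bar v_{t-1}$. Use $V_t$ to draw $v_t$ from its conditional law given $(G_t,\bar v_{t-1})$, and put $\sigma_t(m)=v_t(m)$. Then (S3) holds by the definition of the polytope, and the mediator constraint ensures that $(v_t,M_t)$ has the required conditional law. The rest of the step is unchanged.

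Finally, the objective and the constraints are linear in the joint probabilities. ∎
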